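\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Finitely Generated Categories of Partitions]{Undecidability of Finitely Generated Categories of Partitions}
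\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We construct a category of partitions that is generated by a single partition and has undecidable membership problem. The earlier example of Faro\ss-Volz is given by infinitely many generators. More precisely, the word problem of any finitely presented group is equivalent to the membership problem of a category generated by finitely many partitions with at most three blocks, and the number three is optimal. The construction stores group generators in words, which can be viewed as flattened columns of spatial partitions. As an application, we determine outside of one family which categories can be recognized from a finite generating set. In particular, isomorphism, finiteness and coamenability of easy quantum groups are undecidable in every dimension $n \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

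Categories of partitions go back to the work of Banica-Speicher~\cite{BS09}. Through Woronowicz Tannaka-Krein duality~\cite{Wor88}, each such category $\CC$ defines a sequence of compact quantum groups $S_n \subseteq G_n(\CC) \subseteq O_n^+$, which are called easy. Their appeal is that questions about intertwiners become questions about finite diagrams.

A partition of a row of points can be written as a word in which equal letters mark the points of a block. For example,
\begin{align*}
  \ker(abab) &= \big\{\{1,3\},\{2,4\}\big\}, \\
  \ker(abcabc) &= \big\{\{1,4\},\{2,5\},\{3,6\}\big\}
\end{align*}
are the crossing and the half-crossing. A category contains the first one if the coordinates of its quantum groups commute, and the second one if they half-commute. In practice, a category is specified by finitely many generators, that is, by finitely many types of relations between the coordinates. Two basic problems then arise. The \textit{membership problem} asks whether a further partition can be built from the generators. The \textit{recognition problem} asks whether given generators define a particular known category.

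The classification of categories of partitions was begun in~\cite{BS09,BCS10,Web13} and finished by Raum-Weber~\cite{RW15,RW16}. Apart from a countable list, all categories are group-theoretical. These correspond to the normal subgroups of $\Z_2^{*\infty}$ that are stable under renaming and identifying letters. See Flake-Mader~\cite{FM26} for a recent extension of this notion to other interpolation categories.

Algorithmic questions were taken up by Faro\ss-Volz~\cite{FV25}. They found a recursively enumerable category for which one can neither decide membership nor count the partitions of a given size. Their example comes from a variety of groups. The laws of a variety are imposed for all substitutions of words for letters, whereas the category operations only substitute letters for letters. The example is therefore given by infinitely many generators, and this left open whether membership is decidable in every finitely generated category.

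In a related direction, van Dobben de Bruyn-Slofstra~\cite{DS26} recently proved an analogue of the Adian-Rabin theorem~\cite{Adi55,Rab58} for quantum automorphism groups of graphs. Their result does not cover easy quantum groups, which always contain the full symmetric group. The two settings also behave differently. It is undecidable whether the quantum automorphism group of a graph is classical, but we will see that one can decide whether finitely many partitions generate the crossing.

\subsection*{Main results}

We show that finitely generated categories can be as complicated as finitely presented groups.

\begin{maintheorem}[Theorem~\ref{thm:membership}, Corollary~\ref{cor:undecidable}]
Let $G$ be a finitely presented group. Then there exists a category of partitions whose membership problem is equivalent to the word problem of $G$ under polynomial-time Turing reductions. It is generated by finitely many partitions with at most three blocks, and also by a single partition.

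In particular, there exists a partition $p$ such that neither membership in $\gen{p}$ nor the number of partitions of a given size in $\gen{p}$ is computable.
\end{maintheorem}

The number three cannot be lowered, since membership is decidable in every category generated by partitions with at most two blocks, see Proposition~\ref{prop:two-blocks}.

Our construction can be phrased in terms of the flattening functor of Faro\ss~\cite{Far24}, which builds on the spatial partitions of C\'ebron-Weber~\cite{CW16}. It unfolds each column of a spatial partition on $m$ levels into $m$ consecutive points, and it unfolds conjugate columns in reverse order. In~\cite{Far24}, preimages under this functor describe projective versions and tensor powers of quantum groups. Here, its images describe generators on one level. A tall column can store a generator of an arbitrary group with only three blocks, and its conjugate then stores the inverse. The difficulty is that the flattened partitions can also be composed out of alignment with the columns, and that their blocks can be merged. We choose columns that become trivial whenever two blocks are merged, and we control misaligned compositions by the classical method of small cancellation embeddings~\cite[Chapter V]{LS77}.

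Next, call a category $\DD$ \textit{recognizable} if there is an algorithm that decides whether a given finite set of partitions generates $\DD$. By choosing the columns inside a prescribed category, we obtain the following dichotomy.

\begin{maintheorem}[Corollary~\ref{cor:dichotomy}]
Let $\DD$ be a finitely generated category of partitions that does not contain $\ker(ababab)$. Then $\DD$ is recognizable if and only if it is not group-theoretical or is generated by partitions with at most two blocks.
\end{maintheorem}

For instance, the categories of the hyperoctahedral group $H_n$ and of its free version $H_n^+$ are recognizable, but the category of the half-liberated version $H_n^*$ is not. The assumption on $\ker(ababab)$ cannot be dropped, and we do not obtain a complete answer for the categories containing this partition. See Remark~\ref{rem:exception}.

Finally, these results can be seen in a single quantum group of fixed dimension.

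\begin{maintheorem}[Corollary~\ref{cor:quantum}]
Let $n \geq 3$. There is no algorithm that decides for a given partition $p$ whether $G_n(\gen{p})$ is finite, or whether it is coamenable. Further, there is no algorithm that decides whether two partitions define isomorphic easy quantum groups in dimension $n$.
\end{maintheorem}

\subsection*{Overview}

Section~\ref{sec:prelim} collects the results on categories of partitions and small cancellation theory that we rely on. In Section~\ref{sec:comb}, we encode group words as spatial partitions and construct an explicit family of columns with three blocks.

In Section~\ref{sec:groups}, these columns are used to turn group presentations into categories of partitions. This gives our results on the membership problem.

Section~\ref{sec:recognition} treats the recognition problem and ends with the consequences for easy quantum groups.

\section{Preliminaries}\label{sec:prelim}

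\subsection{Notation}

We write $\N = \{1, 2, \dots\}$ and $[n] = \{1, \dots, n\}$. The normal closure of a subset $R$ of a group is denoted by $\ncl{R}$. The lower central series of a group $L$ is given by $\gamma_1(L) = L$ and $\gamma_{i+1}(L) = [\gamma_i(L), L]$.

Fix letters $a_1, a_2, \dots$ and abbreviate the first three by $a$, $b$, $c$. We consider the groups
\[
  W := \gen{a_1, a_2, \ldots \mid a_i^2 = 1}, \qquad W_n := \gen{a_1, \dots, a_n} \subseteq W,
\]
and use the same symbol for a word and for the element of $W$ that it represents. Note that reversing a word inverts this element. Every map $\varphi$ between subsets of $\N$ induces a homomorphism $a_i \mapsto a_{\varphi(i)}$, which is again called $\varphi$.

\subsection{Categories of partitions}

A \textit{partition} is a decomposition of a row of upper points and a row of lower points into blocks. A \textit{category of partitions} is a set of partitions that contains the identity and the pair partition and is closed under tensor products, compositions and involutions. We refer to~\cite{BS09} for these operations and for the easy quantum groups $G_n(\CC)$. Categories are closed under rotating points between the two rows. Therefore, we only consider partitions without upper points.

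Given a word $v = a_{i_1} \cdots a_{i_\ell}$, let $\ker(v)$ be the partition of $[\ell]$ in which two positions share a block if and only if they carry the same letter. Every partition arises from a word, which is unique up to renaming the letters.

The category generated by a set $\CC_0$ is denoted by $\gen{\CC_0}$. If $\CC_0$ is finite, then $\gen{\CC_0}$ can be enumerated by an algorithm with input $\CC_0$. Further, if $p_1, \dots, p_k$ each have an even number of points, then
\begin{equation}\label{eq:single}
  \gen{p_1, \dots, p_k} = \gen{p_1 \otimes \dots \otimes p_k},
\end{equation}
because any factor can be erased by composing with pair partitions.

\subsection{Group-theoretical categories}

Next, we recall the classification of Raum-Weber.

\begin{definition}
A category of partitions is \textit{group-theoretical} if it contains $\eta := \ker(aabaab)$. A subgroup $N \subseteq W$ is \textit{invariant} if it is normal and $\varphi(N) \subseteq N$ for all $\varphi \colon \N \to \N$. In this case, we put
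\[
  \Gamma_n(N) := W_n / (N \cap W_n).
\]
The smallest invariant subgroup containing a set $T$ is denoted by $\Inv(T)$.
\end{definition}

Note that $\Gamma_k(N)$ is a subgroup of $\Gamma_n(N)$ for $k \leq n$.

\begin{theorem}[\cite{RW15}]\label{thm:RW}
There is a bijection $N \mapsto \CC_N$ from invariant subgroups onto group-theoretical categories, which is determined by
\[
  \ker(v) \in \CC_N \ \Longleftrightarrow \ v \in N.
\]
Moreover, $G_n(\CC_N)$ is the semi-direct product of the dual of $\Gamma_n(N)$ with $S_n$. Its $C^*$-algebra is $C^*(\Gamma_n(N)) \otimes C(S_n)$, and its Haar state is the product of the canonical trace and the uniform measure.
\end{theorem}

In particular, every set of words $T$ satisfies
\begin{equation}\label{eq:generated}
  \gen{\eta, \ \ker(v) \mid v \in T} = \CC_{\Inv(T)}.
\end{equation}
To describe the remaining categories, let $\pi_k := \ker\big((a_1 \cdots a_k a_k \cdots a_1)^2\big)$.

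\begin{theorem}[\cite{Web13,RW16}]\label{thm:classification}
The categories of partitions that are not group-theoretical consist of finitely many finitely generated categories, the members of the strictly increasing chain $\gen{\pi_1} \subset \gen{\pi_2} \subset \cdots$, and the union of this chain.
\end{theorem}

We also need two elementary facts about invariant subgroups.

\begin{lemma}\label{lem:restriction}
Let $T \subseteq W$. Then $\Inv(T) \cap W_n$ is the normal closure in $W_n$ of all $\varphi(v)$ with $v \in T$ and $\varphi \colon \N \to [n]$.
\end{lemma}
\begin{proof}
Every element of $\Inv(T)$ is a product of conjugates of elements $\varphi(v)^{\pm 1}$ with $v \in T$ and $\varphi \colon \N \to \N$. If it lies in $W_n$, then it is fixed by any map $\N \to [n]$ that is the identity on $[n]$. Applying such a map to the product gives one inclusion, and the other one is clear.
\end{proof}

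For $s \in \N \cup \{\infty\}$, define $Z_s := \Inv((ab)^s)$ with the convention $(ab)^\infty := 1$. By the previous lemma, $\Gamma_n(Z_s)$ is the Coxeter group on $n$ generators in which all labels are equal to $s$.

\begin{lemma}\label{lem:two-letters}
Let $N \neq W$ be invariant and let $s$ be the order of $ab$ in $W/N$.
\begin{enumerate}
\item All words in $N$ have even length, and $N \cap W_2 = \gen{(ab)^s} = Z_s \cap W_2$.
\item $\CC_N$ is generated by partitions with at most two blocks if and only if $N = Z_s$.
\item If $s \leq 2$, then $N = Z_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identifying all letters maps a word of odd length to $a$, and $\Inv(a) = W$. This proves (1), since the even elements of $W_2$ are the powers of $ab$. The partition $\eta$ has two blocks, so by~\eqref{eq:generated} the first condition in (2) is equivalent to $N = \Inv(N \cap W_2)$. Thus, (2) follows from (1).

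Finally, $Z_1$ contains all words of even length, and $Z_2$ contains all words in which each letter occurs an even number of times. Suppose $s = 2$ and some letter occurs an odd number of times in $v \in N$. Sending this letter to $a$ and all others to $b$ gives $ab \in N$, a contradiction.
\end{proof}

\subsection{Small cancellation theory}

Let $P$ be a free product of groups. Each $w \in P$ has a unique normal form as a product of non-trivial elements of the factors, in which neighbors come from different factors. These elements are the \textit{syllables} of $w$, and $\abs{w}$ is their number. An element with $\abs{w} \geq 2$ is \textit{cyclically reduced} if its first and last syllable lie in different factors. It is \textit{weakly cyclically reduced} if they are not inverse to each other.

Let $\RR$ be a set of cyclically reduced elements, and let $\RR^*$ consist of all weakly cyclically reduced conjugates of these elements and their inverses. We say that $r$ \textit{begins with} $v$ if $r = vw$, where the last syllable of $v$ may merge with the first syllable of $w$ but does not cancel it. A \textit{piece} is an element with which two distinct elements of $\RR^*$ begin. The set $\RR$ satisfies $C'(1/8)$ if $\abs{r} > 8$ and $\abs{v} < \abs{r}/8$ for all $r \in \RR^*$ and all pieces $v$ with which $r$ begins.

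\begin{theorem}[{\cite[Theorem V.9.3, Corollary V.9.4]{LS77}}]\label{thm:greendlinger}
Assume $\RR$ satisfies $C'(1/8)$. Then every factor of $P$ embeds into $P/\ncl{\RR}$. Further, the normal form of every non-trivial element of $\ncl{\RR}$ contains, as consecutive syllables, more than half of a cyclic permutation of $r^{\pm 1}$ for some $r \in \RR$.
\end{theorem}

The remaining results are only used in Section~\ref{sec:recognition}. Let $E$ be a group that is hyperbolic relative to a subgroup $H$. A subgroup $U \subseteq E$ is \textit{suitable} if it is not virtually cyclic, contains an element of infinite order that is not conjugate into $H$, and normalizes no non-trivial finite subgroup of $E$. This agrees with the definition in~\cite{Osi10} by~\cite[Lemma 3.3, Proposition 3.4]{AMO07}.

\begin{theorem}[{\cite[Theorem 2.4]{Osi10}}]\label{thm:osin}
Let $E$ be hyperbolic relative to $H$, let $U$ be suitable and let $X \subseteq E$ be finite. Then there exists an epimorphism $\alpha \colon E \to E'$ such that $\alpha$ is injective on $H$, the group $E'$ is hyperbolic relative to $\alpha(H)$, the subgroup $\alpha(U)$ is suitable, and $\alpha(X) \subseteq \alpha(U)$.
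\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Osi07}}]\label{thm:filling}
Let $E$ be hyperbolic relative to $H$. Then there exists a finite set $F \subseteq H \setminus \{1\}$ such that $H/Q \to E/\ncl{Q}$ is injective for every normal subgroup $Q$ of $H$ that is disjoint from $F$.
\end{theorem}

\begin{remark}\label{rem:normal-suitable}
If $E$ has a suitable subgroup, then every non-trivial normal subgroup $U$ of $E$ is suitable. Indeed, $E$ has no non-trivial finite normal subgroup, so $U$ is infinite. Hence, $U$ acts non-elementarily on the relative Cayley graph~\cite[Sections 5 and 7]{Osi16}, which gives the first two conditions. By~\cite[Lemma 3.3]{AMO07}, there is a unique maximal finite subgroup normalized by $U$. It is normal in $E$ and therefore trivial.
\end{remark}

\section{Combinatorics of flattened partitions}\label{sec:comb}

This section explains how words in the generators of a group are stored in spatial partitions. We first describe the general mechanism and then construct columns with the two properties needed in Section~\ref{sec:groups}.

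\subsection{Codes and spatial partitions}

As before, we only need partitions without upper points.

\begin{definition}[\cite{CW16,Far24}]
A \textit{spatial partition} on $m$ levels with $\ell$ columns is a partition $p$ of $[\ell] \times [m]$ together with a color, white or black, for each column $\{i\} \times [m]$. Its \textit{flattening} $\Flat(p)$ is the uncolored partition of $[\ell m]$ obtained by moving the points according to
\[
  (i, j) \mapsto \begin{cases}
    (i-1)m + j & \text{if column $i$ is white}, \\
    im - j + 1 & \text{if column $i$ is black}.
  \end{cases}
\]
\end{definition}

This is the functor $\Flat_{1,\circ^m}$ of~\cite{Far24}, followed by forgetting the colors. It is shown there that the preimage $\Flat^{-1}(\CC)$ of a category is a rigid category of spatial partitions, which describes the $m$-th tensor power of the fundamental representation of $G_n(\CC)$. The reversal is what makes a black column dual to a white one. For us, this duality will play the role of the relation $y y^{-1} = 1$.

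\begin{definition}
A \textit{code} of height $m$ on a finite set $Y$ assigns to each $y \in Y$ a word $\kappa(y)$ of length $m$ in the letters $a_i$. Let $w = y_1^{\varepsilon_1} \cdots y_\ell^{\varepsilon_\ell}$ with $y_i \in Y$ and $\varepsilon_i = \pm 1$. Label the point $(i,j)$ with the $j$-th letter of $\kappa(y_i)$. Color the column $i$ white if $\varepsilon_i = 1$ and black otherwise. Then $p_\kappa(w)$ is the spatial partition whose blocks are the sets of points with equal labels.
\end{definition}

\begin{example}
Let $\kappa(y) = abc$ and $\kappa(z) = aab$. Writing the levels from top to bottom, we have
\[
  p_\kappa(y z^{-1} y) =
  \begin{array}{ccc}
    \circ & \bullet & \circ \\ \hline
    a & a & a \\
    b & a & b \\
    c & b & c
  \end{array}
  \qquad \overset{\Flat}{\longmapsto} \qquad
  \ker(abc \, baa \, abc).
\]
\end{example}

We extend $\kappa$ to all words over $Y^{\pm 1}$ by concatenation, where $\kappa(y^{-1})$ is the reverse of $\kappa(y)$. This induces a homomorphism from the free group on $Y$ to $W$. The definitions give $\Flat(p_\kappa(w)) = \ker(\kappa(w))$, and hence
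\begin{equation}\label{eq:flat}
  p_\kappa(w) \in \Flat^{-1}(\CC_N) \ \Longleftrightarrow \ \kappa(w) \in N
\end{equation}
for every invariant subgroup $N$.

\subsection{A code with three letters}

The following code is assembled from the half-crossing and from long alternating words of pairwise different lengths.

\begin{definition}\label{def:code}
Let $Y = \{y_1, \dots, y_g\}$ with $g \geq 1$ and put $M := 64 g$. Define $x := c \, (acb)^2 \, c$, and let $v_j := ab$ for even $j$ and $v_j := ba$ for odd $j$. The \textit{standard code} on $Y$ is given by
\[
  \kappa(y_i) := \prod_{j = 16 i - 15}^{16 i} x \, v_j^{M + j} \, x \, v_j^{M - j}.
\]
The subwords $v_j^{M \pm j}$ are called \textit{runs}.
\end{definition}

Each $\kappa(y_i)$ is a reduced word of length $m = 64 M + 256$, which starts with $c$ and ends with $a$ or $b$. Since $j \leq M/4$, the lengths of the runs lie between $3M/2$ and $5M/2$. No two runs in the whole code have the same length.

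The first property of this code is that it disappears when blocks are merged.

\begin{lemma}\label{lem:merge}
If $\varphi \colon [3] \to \N$ is not injective, then $\varphi(\kappa(y)) = 1$ for all $y \in Y$.
\end{lemma}
\begin{proof}
The word $\varphi(acb)$ has odd length and at most two different letters, so it is an involution. Thus, $\varphi(x) = 1$ and $\varphi(\kappa(y_i)) = \prod_j \varphi(v_j)^{2M}$. This product has sixteen factors, and consecutive ones are inverse to each other.
\end{proof}

The second property is that flattened columns cannot overlap much unless they are aligned. To state it, let $G$ be any group generated by $Y$ and let $n \geq 3$. For each injective map $\varphi \colon [3] \to [n]$, take a copy $G_\varphi$ of $G$ and denote the copy of $y$ by $y_\varphi$. Let $P_n$ be the free product of the groups $\gen{a_1}, \dots, \gen{a_n}$ and all $G_\varphi$. Finally, let $\RR_n \subseteq P_n$ be the set of all elements
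\[
  \rho_{y,\varphi} := y_\varphi^{-1} \, \varphi(\kappa(y)).
\]

\begin{lemma}\label{lem:overlap}
The set $\RR_n$ satisfies $C'(1/8)$.
\end{lemma}
\begin{proof}
Each $\rho_{y,\varphi}$ is cyclically reduced. It has $m$ syllables if $y = 1$ in $G$, and $m+1$ syllables otherwise. Read cyclically, $\rho_{y,\varphi}^{\pm 1}$ consists of $32$ runs that are separated by gaps of eight or nine syllables. The syllables next to a run are different from its two letters, and any twelve consecutive syllables include two neighboring letters of a run. Therefore, the runs are exactly the maximal subwords of length at least twelve that consist of only two letters.

Consider a subword $u$ with $8M$ syllables of one of these cyclic words. One of its first $5M/2 + 9$ syllables is the last syllable of a gap. Since
\[
  (5M/2 + 9) + (5M/2 + 9 + 5M/2 + 1) \leq 8M,
\]
the word $u$ contains two consecutive runs together with their neighboring syllables. By the previous paragraph, these runs can be detected from $u$ alone. The length of the first one determines $y$ and the place of this run in $\kappa(y)$. The length of the second one then determines the sign in $\rho_{y,\varphi}^{\pm 1}$. The gap between them contains $\varphi(x)$ or its reverse, according to the sign, and so determines $\varphi$. Hence, $u$ occurs in only one of the cyclic words $\rho_{y,\varphi}^{\pm 1}$, and only at one position.

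Now, suppose that $r_1, r_2 \in \RR_n^*$ both begin with $v$, where $\abs{v} \geq 8M + 2$. Let $h$ be the first syllable of $v$. Then $h^{-1} r_1 h$ and $h^{-1} r_2 h$ are cyclic permutations of elements $\rho_{y,\varphi}^{\pm 1}$ whose first $8M$ syllables agree. It follows that $r_1 = r_2$. Thus, every piece has at most $8M + 1 < m/8$ syllables.
\end{proof}

\section{From groups to categories of partitions}\label{sec:groups}

We now associate a category of partitions with every group presentation and compare its membership problem with the word problem. Afterwards, we show that generators with two blocks do not suffice for this purpose.

\subsection{The category of a presentation}

The generators of our category are the flattened relators.

\begin{definition}
Let $G = \gen{Y \mid R}$ be a presentation with $Y$ finite and non-empty, and let $\kappa$ be the standard code on $Y$. Then we define
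\[
  \CC(Y, R) := \big\langle \eta, \ \Flat(p_\kappa(r)) \mid r \in R \big\rangle.
\]
\end{definition}

By~\eqref{eq:generated}, we have $\CC(Y,R) = \CC_N$ with $N = \Inv(\kappa(R))$. The next proposition shows that no unwanted relations between the columns are created by flattening.

\begin{proposition}\label{prop:embedding}
Let $G = \gen{Y \mid R}$ and $N = \Inv(\kappa(R))$ be as above.
\begin{enumerate}
\item The code $\kappa$ induces an embedding $G \to \Gamma_n(N)$ for every $n \geq 3$.
\item Given an oracle for the word problem of $G$, one can decide in polynomial time whether a word belongs to $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:restriction} and Lemma~\ref{lem:merge}, the group $\Gamma_n(N)$ is the quotient of $W_n$ by the relators $\varphi(\kappa(r))$ with $r \in R$ and $\varphi \colon [3] \to [n]$ injective. We get the same presentation from $P_n / \ncl{\RR_n}$ by using the relators $\rho_{y,\varphi}$ to eliminate the generators $y_\varphi$. Hence, the inclusion $W_n \subseteq P_n$ induces an isomorphism
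\[
  \Gamma_n(N) \cong P_n / \ncl{\RR_n}.
\]
It maps $\kappa(y)$ to $y_\iota$, where $\iota \colon [3] \to [n]$ is the inclusion. The factor $G_\iota$ embeds into the quotient by Lemma~\ref{lem:overlap} and Theorem~\ref{thm:greendlinger}, which proves (1).

For (2), consider a word $v$ of length $\ell$. After renaming letters, we can assume that $v \in W_n$ with $n = \max(\ell, 3)$. We run Dehn's algorithm in $P_n$, storing syllables from $G_\varphi$ as words over $Y^{\pm 1}$. With the oracle, we can compute normal forms and compare syllables. In each step, we search the current normal form for a subword $u$ such that $uu'$ is a cyclic permutation of some $\rho_{y,\varphi}^{\pm 1}$ and $\abs{u'} < \abs{u}$. If there is one, then we replace $u$ by $(u')^{-1}$ and pass to the normal form again. By Theorem~\ref{thm:greendlinger}, we have $v \in N$ if and only if this process ends with the empty word.

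Each step decreases the number of syllables, so there are at most $\ell$ steps. Each step inspects $O(n^3)$ cyclic permutations and inserts at most $m + 1$ symbols. Therefore, the running time is polynomial in $\ell$.
\end{proof}

\begin{remark}
Every countable group embeds into a group with two generators, and every finitely generated recursively presented group embeds into a finitely presented one~\cite[Chapter IV]{LS77}. Thus, every countable group is a subgroup of $\Gamma_3(N)$ for some $N$. For a finitely generated recursively presented group, the category $\CC_N$ can be chosen to be finitely generated.
\end{remark}

\subsection{The membership problem}

Our first main result is a translation of the previous proposition.

\begin{theorem}\label{thm:membership}
Let $G = \gen{Y \mid R}$ be a finite presentation and $\CC := \CC(Y,R)$. Then $\CC$ is generated by finitely many partitions with at most three blocks, and also by a single partition. For every word $w$ over $Y^{\pm 1}$, we have
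\[
  p_\kappa(w) \in \Flat^{-1}(\CC) \ \Longleftrightarrow \ w = 1 \text{ in } G.
\]
Moreover, the membership problem of $\CC$ and the word problem of $G$ are equivalent under polynomial-time Turing reductions.
\end{theorem}
\begin{proof}
The defining generators of $\CC$ have at most three blocks. They have an even number of points because $m$ is even, so~\eqref{eq:single} replaces them by one partition. The displayed equivalence follows from~\eqref{eq:flat} and the first part of Proposition~\ref{prop:embedding}. It shows that $w \mapsto \Flat(p_\kappa(w))$ reduces the word problem to the membership problem. The second part of Proposition~\ref{prop:embedding} gives the converse reduction.
\end{proof}

The \textit{counting problem} of a category asks for the number of its partitions on $\ell$ points. For $n \geq \ell$, this is the $\ell$-th moment of the character of $G_n(\CC)$, see~\cite{BS09}.

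\begin{corollary}\label{cor:undecidable}
For every recursively enumerable Turing degree, there exists a partition $p$ such that the membership problem and the counting problem of $\gen{p}$ both have this degree. In particular, both problems can be undecidable.
\end{corollary}
\begin{proof}
Every such degree is the degree of the word problem of a finitely presented group~\cite{Boo66}. Hence, the statement about membership follows from Theorem~\ref{thm:membership}. If membership can be decided, then we can count. Conversely, if the number of partitions on $\ell$ points is known, then we enumerate $\gen{p}$ until all of them have appeared, compare~\cite{FV25}.
\end{proof}

\subsection{Generators with two blocks}

To see that three blocks are necessary, we first observe that the classification in Theorem~\ref{thm:classification} is effective.

\begin{lemma}\label{lem:identify}
There is an algorithm that takes a finite set of partitions $\CC_0$ and decides whether $\gen{\CC_0}$ is group-theoretical. If it is not, then the algorithm identifies $\gen{\CC_0}$ in the list of Theorem~\ref{thm:classification}.
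\end{lemma}
\begin{proof}
The union of a strictly increasing chain is not finitely generated. Thus, either $\eta \in \gen{\CC_0}$, or $\gen{\CC_0}$ is one of the finitely generated categories in the list. Enumerate $\gen{\CC_0}$ and all of these categories in parallel. Stop when $\eta$ appears in $\gen{\CC_0}$, or when $\gen{\CC_0}$ and a category in the list are seen to contain each other's generators. Exactly one of these events occurs.
\end{proof}

\begin{proposition}\label{prop:two-blocks}
Let $\CC$ be a category that is not group-theoretical or is generated by partitions with at most two blocks. Then membership in $\CC$ is decidable.
\end{proposition}
\begin{proof}
First, assume that $\CC$ is not group-theoretical. Then $q \in \CC$ if and only if $\gen{q}$ is one of those categories in Theorem~\ref{thm:classification} that are contained in $\CC$. The finitely generated ones form a fixed finite set together with a fixed initial segment of the chain. Hence, Lemma~\ref{lem:identify} decides membership.

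Otherwise, Lemma~\ref{lem:two-letters} gives $\CC = \CC_W$ or $\CC = \CC_{Z_s}$. The first category contains all partitions. Membership in the second one is decided by Tits' solution of the word problem for Coxeter groups~\cite[Section 3.4]{Dav08}.
\end{proof}

\section{Recognizing easy quantum groups}\label{sec:recognition}

So far, the generators were fixed and the input was a single partition. In this section, the generators are the input. We first treat the decidable cases. Then we show that the other categories in Theorem~2 contain a code that can be used to hide their generators. Finally, we pass to quantum groups.

\subsection{Recognizable categories}

The positive results follow from the algorithms of the previous section.

\begin{definition}
A finitely generated category $\DD$ is \textit{recognizable} if there is an algorithm that takes a finite set of partitions $\CC_0$ and decides whether $\gen{\CC_0} = \DD$.
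\end{definition}

\begin{proposition}\label{prop:recognizable}
Let $\DD$ be a finitely generated category that is not group-theoretical or is generated by partitions with at most two blocks. Then $\DD$ is recognizable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:identify}, we can assume that both $\DD$ and $\gen{\CC_0}$ are group-theoretical. Then $\DD$ is $\CC_W$ or $\CC_{Z_s}$, and $\gen{\CC_0} = \CC_{\Inv(T)}$ for a finite set of words $T$ representing $\CC_0$. We have $\Inv(T) = W$ if and only if $T$ contains a word of odd length.

If all words in $T$ are even, then their finitely many images in $W_2$ are powers $(ab)^e$. By Lemma~\ref{lem:restriction}, the order of $ab$ modulo $\Inv(T)$ is the greatest common divisor of these exponents, or $\infty$ if they all vanish. Now, $\Inv(T) = Z_s$ if and only if this order is $s$ and $T \subseteq Z_s$. The last condition is decidable by Proposition~\ref{prop:two-blocks}.
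\end{proof}

The same arguments decide whether $\CC_0$ generates the crossing. In the group-theoretical case, this happens exactly if $ab$ has order at most two modulo $\Inv(T)$.

\subsection{Codes inside a given category}\label{sec:inside}

Throughout this subsection, $\DD = \CC_N$ is a finitely generated group-theoretical category that does not contain $\ker(ababab)$ and is not generated by partitions with at most two blocks. Let $s$ be the order of $ab$ in $W/N$. By Lemma~\ref{lem:two-letters}, we have $4 \leq s \leq \infty$ and $Z_s \subsetneq N$.

Let $k$ be minimal with $N \cap W_k \neq Z_s \cap W_k$. Then $k \geq 3$. We consider the groups
\[
  C := \Gamma_k(Z_s), \qquad E := C \rtimes S_k,
\]
where $S_k$ permutes the generators, and we write $\overline{v} \in C$ for the image of $v \in W_k$. Since $k$ is minimal, we have
\begin{equation}\label{eq:minimal}
  \overline{\varphi(v)} = 1 \quad \text{for all $v \in N \cap W_d$ and all non-surjective $\varphi \colon [d] \to [k]$.}
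\end{equation}
This takes the place of Lemma~\ref{lem:merge}. The next lemma allows us to replace Lemma~\ref{lem:overlap} by small cancellation over $E$.

\begin{lemma}\label{lem:coxeter}
The group $E$ is hyperbolic, is not virtually cyclic and has no non-trivial finite normal subgroup.
\end{lemma}
\begin{proof}
We use standard facts on Coxeter groups from~\cite{Dav08}. Since $s \geq 4$, any three generators of $C$ generate a hyperbolic triangle group, and no two generators commute. Thus, $C$ is not virtually cyclic, and it is hyperbolic by Moussong's criterion. Both properties pass to the finite extension $E$.

Let $D$ be a finite normal subgroup of $E$. Every finite subgroup of $C$ is conjugate into a finite special subgroup. Hence, the normal subgroup $D \cap C$ lies in a special subgroup with at most two generators. It is stable under $S_k$, so it lies in all special subgroups with this number of generators. Their intersection is trivial because $k \geq 3$. It follows that $D \cap C = 1$ and that $D$ commutes with $C$.

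Let $g\sigma \in D$ with $g \in C$ and $\sigma \in S_k$. Then conjugation by $g$ permutes the generators. In the geometric representation, $g$ therefore sends each simple root to a simple root or its negative. Any two distinct simple roots have a negative product, so all these signs agree. They are not all negative because $C$ is infinite. Thus, they are all positive, which gives $g = 1$ and then $\sigma = 1$.
\end{proof}

The generators of $N$ may involve more than $k$ letters. In this case, they have many images in $C$, which we need to modify independently. The commutator argument for this is known from the study of subdirect products, see for example~\cite{BM09}.

\begin{lemma}\label{lem:interpolation}
Let $L \subseteq N$ be invariant and denote by $\overline{L}$ the image of $L \cap W_k$ in $C$. Let $\varphi_1, \dots, \varphi_q \colon [d] \to [k]$ be surjections from pairwise different $S_k$-orbits. Then for all $g_1, \dots, g_q \in \gamma_q(\overline{L})$, there exists $f \in L \cap W_d$ with $\overline{\varphi_i(f)} = g_i$ for all $i$.
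\end{lemma}
\begin{proof}
Let $A_j$ be the kernel of $\varphi_j \colon W_d \to W_k$. We claim that the image of $\varphi_i(A_j)$ in $C$ contains $\overline{L}$ for $i \neq j$. The fibers of $\varphi_i$ and $\varphi_j$ form different partitions of $[d]$ with the same number of blocks. Hence, there are $\mu, \nu \in [d]$ such that $\varphi_j(\mu) = \varphi_j(\nu)$, while $\mu' := \varphi_i(\mu)$ and $\nu' := \varphi_i(\nu)$ are different. Then $\varphi_i(A_j)$ is a normal subgroup of $W_k$ containing $a_{\mu'} a_{\nu'}$. Let $\psi \colon [k] \to [k]$ send $\nu'$ to $\mu'$ and fix all other points. It follows that $v \, \psi(v)^{-1} \in \varphi_i(A_j)$ for all $v \in W_k$. If $v \in L \cap W_k$, then $\overline{\psi(v)} = 1$ by~\eqref{eq:minimal}, which proves the claim.

Further, $\varphi_i(L \cap W_d) = L \cap W_k$ because $\varphi_i$ has a section. Let $B_i$ be the iterated commutator subgroup of $L \cap W_d$ with the $q - 1$ groups $A_j$ for $j \neq i$. All these groups are normal in $W_d$, so $B_i$ lies in $L$ and in each $A_j$ with $j \neq i$. By the claim, the image of $\varphi_i(B_i)$ in $C$ contains $\gamma_q(\overline{L})$. Choose $f_i \in B_i$ with $\overline{\varphi_i(f_i)} = g_i$ and put $f := f_1 \cdots f_q$.
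\end{proof}

We can now reduce an arbitrary word problem to the recognition of $\DD$. The idea is to multiply the generators of $N$ by consequences of one distinguished column. This column becomes trivial if the input word is trivial, and only then are the original generators recovered.

\begin{theorem}\label{thm:reduction}
Let $\DD$ and $k$ be as above and let $G$ be a finitely presented group. Then there is an algorithm that turns a word $w$ in the generators of $G$ into a partition $q_w$, such that $\gen{q_w} = \CC_{N_w}$ is group-theoretical and the following holds.
\begin{enumerate}
\item If $w = 1$ in $G$, then $\gen{q_w} = \DD$.
\item If $w \neq 1$ in $G$, then $\gen{q_w} \neq \DD$ and $G$ embeds into $\Gamma_k(N_w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $G = \gen{Y_0 \mid R}$ and put $Y := Y_0 \cup \{t, z\}$ with two new generators. Define
\[
  H := \gen{Y \mid R} = G * \gen{t} * \gen{z}.
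\]
All choices in the first three steps are independent of $w$.

\textit{Step 1: The code.}
Let $K$ be the image of $N \cap W_k$ in $C$. It is a non-trivial normal subgroup of $E$. By Lemma~\ref{lem:coxeter} and Remark~\ref{rem:normal-suitable}, it is suitable in $E$ relative to the trivial subgroup. The free product $E * H$ is hyperbolic relative to $H$, and $K$ is also suitable in this group. Indeed, no non-trivial element of $E$ is conjugate into $H$. Further, a finite subgroup normalized by the infinite group $K$ is centralized by a non-trivial element of $E$, so it lies in $E$ and is trivial.

We apply Theorem~\ref{thm:osin} with $U = K$ and $X = Y$ and obtain an epimorphism $\alpha \colon E * H \to E_1$. Identify $H$ with its image. For each $y \in Y$, choose a word $\kappa(y) \in N \cap W_k$ with $\alpha(\overline{\kappa(y)}) = y$. Note that this implies $\alpha(E) = E_1$. All words $\kappa(y)$ have even length, so after appending copies of $aa$ they form a code on $Y$.

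\textit{Step 2: Modifying the generators.}
Since $\DD$ is finitely generated, we have $N = \Inv(T)$ for a finite set $T \subseteq W_d$ with $d \geq k$. Let $\varphi_1, \dots, \varphi_q$ represent the $S_k$-orbits of all surjections $[d] \to [k]$, and put $L := \Inv(\kappa(z)) \subseteq N$. The group $\overline{L}$ is normal in $E$, so $\alpha(\overline{L})$ is normal in $E_1$. It contains the free group $\gen{z, tzt^{-1}}$ of rank two. Therefore, the normal subgroup $\alpha(\gamma_q(\overline{L}))$ is non-trivial, and it is suitable by Remark~\ref{rem:normal-suitable}.

We apply Theorem~\ref{thm:osin} to this subgroup and the finitely many elements $\alpha(\overline{\varphi_i(v)})$ with $v \in T$. This gives a quotient $E_2$ of $E_1$ that contains $H$ and is hyperbolic relative to $H$. Denote the resulting map by $\beta \colon E \to E_2$. There are $g_{v,i} \in \gamma_q(\overline{L})$ with $\beta(\overline{\varphi_i(v)}) = \beta(g_{v,i})$. By Lemma~\ref{lem:interpolation}, there are $f_v \in L \cap W_d$ with $\overline{\varphi_i(f_v)} = g_{v,i}$ for all $i$. Define
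\[
  T' := \{ v f_v^{-1} \mid v \in T \} \subseteq N \cap W_d.
\]
Then
\begin{equation}\label{eq:killed}
  \beta\big(\overline{\varphi(v')}\big) = 1 \quad \text{for all $v' \in T'$ and all $\varphi \colon [d] \to [k]$.}
\end{equation}
Indeed, this holds for $\varphi = \varphi_i$ by construction. It holds for $\varphi = \sigma \varphi_i$ with $\sigma \in S_k$, because $\sigma$ acts on $C$ by conjugation in $E$. For non-surjective $\varphi$, it follows from~\eqref{eq:minimal}.

\textit{Step 3: Retractions of $H$.}
Let $F \subseteq H \setminus \{1\}$ be the finite set that Theorem~\ref{thm:filling} provides for $E_2$. The elements of $H$ with exponent sum zero in $t$ form the free product of the groups $G_i := t^i G t^{-i}$ and $\gen{z_i}$, where $z_i := t^i z t^{-i}$ and $i \in \Z$. Choose $\ell$ such that all elements of $F$ with exponent sum zero lie in $H_\ell := \gen{G_i, z_i \mid \abs{i} \leq \ell}$, and put $j := 2\ell + 1$. For a word $w$ in the generators of $G$, define
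\[
  \widehat{w} := (t^{j} w t^{-j}) (t^{2j} w t^{-2j}).
\]
Let $Q_w$ be the kernel of the retraction $H \to G * \gen{t}$ with $z \mapsto \widehat{w}$.

Assume $w \neq 1$ in $G$. Then the retraction sends $z_i$ to an element of infinite order in $G_{i+j} * G_{i+2j}$. The indices $i$, $i + j$ and $i + 2j$ with $\abs{i} \leq \ell$ are pairwise different, so the retraction is injective on $H_\ell$. It also preserves the exponent sum in $t$. Hence, $Q_w$ is disjoint from $F$, and the map
\begin{equation}\label{eq:injective}
  G * \gen{t} \cong H / Q_w \longrightarrow E_2 / \ncl{Q_w}
\end{equation}
is injective.

\textit{Step 4: The reduction.}
Define
\[
  T_w := \{ (ab)^s \} \cup T' \cup \kappa(R) \cup \{ \kappa(z^{-1} \widehat{w}) \},
  \qquad
  N_w := \Inv(T_w).
\]
Then $N_w \subseteq N$, so all words in $T_w$ have even length. Let $q_w$ be the tensor product of $\eta$ and the partitions $\ker(v)$ with $v \in T_w$. Only the factor $\Flat(p_\kappa(z^{-1}\widehat{w}))$ depends on $w$, so $q_w$ is computable. By~\eqref{eq:single} and~\eqref{eq:generated}, we have $\gen{q_w} = \CC_{N_w}$.

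If $w = 1$ in $G$, then $\kappa(\widehat{w})$ lies in the normal closure of $\kappa(R)$. This gives $\kappa(z) \in N_w$ and hence $L \subseteq N_w$. Together with $T' \subseteq N_w$, we obtain $T \subseteq N_w$. Thus, $N_w = N$.

If $w \neq 1$ in $G$, then consider the homomorphism $W_k \to E_2/\ncl{Q_w}$ induced by $\beta$. We check that it annihilates $\varphi(v)$ for all $v \in T_w$ and $\varphi \colon \N \to [k]$. For $v = (ab)^s$, this is the definition of $C$, and for $v \in T'$ it is~\eqref{eq:killed}. The remaining words $v$ lie in $N \cap W_k$ and satisfy $\beta(\overline{v}) \in Q_w$. If $\varphi$ permutes $[k]$, then $\overline{\varphi(v)}$ is conjugate to $\overline{v}$ in $E$. Otherwise, it is trivial by~\eqref{eq:minimal}. By Lemma~\ref{lem:restriction}, the homomorphism therefore factors through $\Gamma_k(N_w)$, and we obtain maps
\[
  G * \gen{t} \overset{\kappa}{\longrightarrow} \Gamma_k(N_w) \longrightarrow E_2/\ncl{Q_w}.
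\]
Their composition is~\eqref{eq:injective}, so the first map is injective. In particular, $\kappa(t)$ belongs to $N$ but not to $N_w$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\DD$ be a finitely generated category of partitions that does not contain $\ker(ababab)$. Then $\DD$ is recognizable if and only if it is not group-theoretical or is generated by partitions with at most two blocks.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:recognizable}. For the other one, apply Theorem~\ref{thm:reduction} to a group with undecidable word problem.
\end{proof}

\subsection{Properties of easy quantum groups}

We conclude by applying the previous results to the hyperoctahedral series $H_n^{(s)}$ of~\cite{BCS10}. For $3 \leq s \leq \infty$, these easy quantum groups correspond to
\[
  N^{(s)} := \Inv\big((ab)^s, (abc)^2\big),
\]
see~\cite{RW15}, and $H_n^{(\infty)} = H_n^*$. All images of $(abc)^2$ in $W_2$ are trivial, so $ab$ has order $s$ modulo $N^{(s)}$. The relations $a_i a_j a_l = a_l a_j a_i$ make the elements $a_1 a_i$ commute. Hence, $\Gamma_n(N^{(s)})$ is virtually abelian, and it is finite if $s < \infty$.

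For $s \geq 4$, the group $\Gamma_3(Z_s)$ is not virtually abelian. Thus, the category of $H_n^{(s)}$ satisfies the assumptions of Section~\ref{sec:inside} with $k = 3$ and is not recognizable. The case $s = 4$ gives the following statement.

\begin{corollary}\label{cor:quantum}
Let $n \geq 3$. For each of the following properties, there is no algorithm that takes a partition $p$ and decides whether $G_n(\gen{p})$ has this property.
\begin{enumerate}
\item It is isomorphic to $H_n^{(4)}$.
\item It is finite.
\item It is coamenable.
\item Its reduced $C^*$-algebra is exact.
\item Its von Neumann algebra has the Haagerup property.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $G$ be the free product of a finitely presented group with undecidable word problem, a finitely presented non-exact group~\cite{Gro03,Sap14} and $SL_3(\Z)$. We apply Theorem~\ref{thm:reduction} to $G$ and the category of $H_n^{(4)}$.

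If $w = 1$, then $G_n(\gen{q_w}) = H_n^{(4)}$ is finite by Theorem~\ref{thm:RW} and has all five properties. If $w \neq 1$, then $\Gamma := \Gamma_n(N_w)$ contains $G$. Therefore, $\Gamma$ is infinite, non-amenable and non-exact, and it does not have the Haagerup property. By Theorem~\ref{thm:RW}, the full $C^*$-algebra, the reduced $C^*$-algebra and the von Neumann algebra of $G_n(\gen{q_w})$ are the corresponding algebras of $\Gamma$ tensored with $C(S_n)$. Hence, all five properties fail.
\end{proof}

\begin{remark}\label{rem:exception}
The category of $H_n^{(3)}$ shows that Corollary~\ref{cor:dichotomy} needs the assumption on $\ker(ababab)$. The group $\Gamma_3(Z_3)$ is the Euclidean triangle group, which is infinite. Thus, $N^{(3)} \neq Z_3$ and the category is not generated by partitions with at most two blocks.

Nevertheless, it is recognizable. Recall that one algorithm solves the word problem for all finite presentations of residually finite groups. Given a finite set of words $T$, we can therefore decide whether $T \subseteq N^{(3)}$. We can also decide whether $(ab)^3 \in \Inv(T)$, as in Proposition~\ref{prop:recognizable}. If this is the case, then $\Gamma_3(\Inv(T))$ is a quotient of $\Gamma_3(Z_3)$, so it is virtually abelian and residually finite. Hence, we can decide whether $(abc)^2 \in \Inv(T)$. We do not know a description of all recognizable categories that contain $\ker(ababab)$.
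\end{remark}

\end{document}
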